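\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\ee}{\varepsilon}
\newcommand{\kkk}{\mathcal{K}}
\newcommand{\ppp}{\mathcal{P}}
\newcommand{\pfa}{\mathrm{PFA}(\omega_1)}
\newcommand{\ran}{\mathrm{ran}}

\begin{document}

\title[Finite subgraphs of graphs of size $\aleph_1$]{On the finite
subgraphs of uncountably chromatic graphs of size $\aleph_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\footnotetext[1]{2020 \textit{Mathematics Subject Classification}:
03E35, 03E05, 05C15, 05C63.}

\begin{abstract}
Let $G$ be a graph of size and chromatic number $\aleph_1$. We show
that, under the proper forcing axiom for posets of size $\aleph_1$,
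the graph $G$ contains all members of one of countably many explicit
classes of finite graphs introduced by P. Komj\'ath and S. Shelah. We
also show in ZFC that each of these classes is realized by graphs of
arbitrarily large chromatic number. Hence Taylor's conjecture for
graphs of size $\aleph_1$ is independent of ZFC. So is the existence
of graphs of size and chromatic number $\aleph_1$ whose finite
subgraphs have arbitrarily slowly growing chromatic numbers. This
answers a question of C. Lambie-Hanson.
\end{abstract}

\maketitle

%--------------------------Introduction-----------------------%

\section{Introduction}

Let $G$ be a graph with uncountable chromatic number $\chi(G)$. By the
de Bruijn--Erd\H{o}s theorem \cite{BE}, for every $k$ there is a finite
subgraph of $G$ with chromatic number at least $k$. Let $f_G(k)$ be
the least number of vertices of such a subgraph. Two classical
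problems ask how sparse the finite subgraphs of $G$ can be.
P. Erd\H{o}s, A. Hajnal and E. Szemer\'edi \cite{EHSz} asked whether
$f_G$ can grow arbitrarily fast. \textit{Taylor's conjecture}
(\cite{T}, \cite{EHSh}) asserts that there are graphs of arbitrarily
large chromatic number all of whose finite subgraphs occur in $G$.

This paper deals with the smallest possible case, $|G|=\aleph_1$.
P. Komj\'ath and S. Shelah \cite{KS2} proved it consistent that $f_G$
can grow arbitrarily fast for such graphs, and consistent that one of
them violates Taylor's conjecture. C. Lambie-Hanson \cite{LH} obtained
arbitrarily fast growth in ZFC with graphs of size $2^{\aleph_1}$, and
from $\diamondsuit$ with graphs of size $\aleph_1$. He then asked the
following (\cite{LH}, Question 6.1). Does ZFC prove that for every
$f:\omega\to\omega$ there is a graph $G$ with $|G|=\chi(G)=\aleph_1$
and $f_G(k)\geq f(k)$ for all large $k$? By a theorem of C. Avart,
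T. \L uczak and V. R\"odl \cite{ALR}, such a graph exists when $f$ is
a tower of exponentials of fixed height. C. Lambie-Hanson and D. Uhrik
\cite{LU} showed that the guessing principle behind the construction
from $\diamondsuit$ can fail, which leaves open the possibility of
other constructions.

We settle both problems for graphs of size $\aleph_1$ by means of a
structure theorem. In \cite{KS1}, Komj\'ath and Shelah defined
countably many classes $\kkk_e$ of finite graphs, indexed by
\textit{types} $e$ (see \S2). They proved that if
$\lambda^{\aleph_0}=\lambda$, then every graph of size and chromatic
number $\lambda^+$ contains all members of some $\kkk_e$. The
hypothesis excludes $\lambda=\aleph_0$, and by \cite{KS2} the
conclusion can fail in that case. We show that it can also hold. Let
$\pfa$ denote the proper forcing axiom for posets of size $\aleph_1$.
This axiom is consistent relative to ZFC alone (\cite{Sh}; see also
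\cite{AG}).
\bigskip

\noindent \textbf{Theorem A.} \textit{Assume $\pfa$. For every graph
$G$ with $|G|=\chi(G)=\aleph_1$ there exists a type $e$ such that
every member of $\kkk_e$ is isomorphic to a subgraph of $G$.}
\bigskip

\noindent It follows that, under $\pfa$, a single computable function
eventually dominates $f_G$ for all such $G$. So Lambie-Hanson's
question has a negative answer. We also obtain a model in which the
classes of finite graphs realized at $\aleph_1$ are completely
described (Corollary \ref{c1}).

To reach Taylor's conjecture we need graphs of large chromatic number
whose finite subgraphs lie in $\kkk_e$. In \cite{KS1} such graphs were
added by forcing. We show that they exist outright.
\bigskip

\noindent \textbf{Theorem B.} \textit{For every type $e$ and every
infinite cardinal $\kappa$ there exists a graph of size at most
$2^\kappa$ and chromatic number greater than $\kappa$ all of whose
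finite subgraphs belong to $\kkk_e$.}
\bigskip

\noindent Thus $\pfa$ implies Taylor's conjecture for all graphs of
size $\aleph_1$. This should be compared with Theorem 4 of \cite{KS2},
which gives the consistency of the conjecture for graphs of chromatic
number at least $\aleph_2$. Theorem B also yields the conjecture in
ZFC whenever $|G|=\chi(G)=\lambda^+$ and $\lambda^{\aleph_0}=\lambda$.

The plan of the proof has a parallel in the work of P. Dodos and
V. Kanellopoulos on filling families \cite{DK}. They first pass to a
large set which \textit{decides} the family, so that each finite
configuration is either absent or \textit{trapped}. Their largeness
hypothesis then only has to produce one instance of a configuration in
order to trap it, and compactness assembles the trapped configurations
into an infinite object. Our steps are similar. The complements of
the members of a $\sigma$-ideal take the place of perfect sets, and a
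saturated structure takes the place of their limit in the hyperspace.
The amalgamation arguments in Lemma \ref{l2} and the coding in Lemma
\ref{l3} are adapted from \cite{KS1}. There the hypothesis
$\lambda^{\aleph_0}=\lambda$ allows the color of a vertex to record
information about all types at once. The main new points here are the
principle $(\ast)$ of \S3, which lets each vertex deal with only
finitely many types, and the game of \S4.

%--------------------------Preliminaries-----------------------%

\section{Preliminaries}

Graphs are simple, and subgraphs need not be induced. We say that $G$
\textit{contains} a class of graphs if every member of the class is
isomorphic to a subgraph of $G$. For subsets $A,B$ of a linear order,
$A<B$ means that every element of $A$ is below every element of $B$. A
\textit{club} is a closed unbounded subset of $\omega_1$. The set of
countable successor ordinals is denoted by $\Sigma$.

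Let $n\geq 1$. A \textit{type of length} $n$ is a sequence $e$
consisting of $n$ zeros and $n$ ones. It determines a linear order
$\prec_e$ on $\{0,1\}\times\{1,\dots,n\}$, in which $(\ee,j)$ takes
the place of the $j$-th occurrence of $\ee$ in $e$.

An $n$-\textit{pattern} $H$ consists of a linearly ordered set of
\textit{points}, a graph whose \textit{vertices} are some of the
points, and for every vertex $a$ a sequence of points
$a_1<\dots<a_n=a$, called the \textit{cuts} of $a$. A
\textit{subpattern} is a set of points which contains the cuts of each
of its vertices, with the induced structure. An \textit{embedding} is
an isomorphism onto a subpattern. The \textit{trivial} $n$-pattern has
$n$ points, the last of which is its only vertex. A vertex $a$ divides
$H$ into the \textit{blocks}
\[ B_0=\{p:p<a_1\},\qquad B_j=\{p:a_j\leq p<a_{j+1}\},\qquad
B_n=\{p:p\geq a_n\}, \]
where $1\leq j<n$.

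Fix a type $e$ of length $n$. We recall from \cite{KS1} two ways of
gluing together two isomorphic images of $H$. The images are called
the \textit{halves} of the new pattern.
\begin{enumerate}
\item[(1)] Let $p$ be a point of $H$. In $H+_pH$ the halves share the
points below $p$. These are followed by the remaining points of half
$0$, and then by those of half $1$. The vertices, cuts and edges are
those of the two halves.
\item[(2)] Let $a$ be a vertex of $H$, with blocks $B_0,\dots,B_n$. In
$H*_aH$ the halves share $B_0$. This is followed by the sets
$\{\ee\}\times B_j$ ($\ee\in\{0,1\}$, $1\leq j\leq n$), arranged as
the pairs $(\ee,j)$ are arranged by $\prec_e$. Half $\ee$ consists of
$B_0$ and the sets $\{\ee\}\times B_j$. The vertices, cuts and edges
are those of the two halves, with one more edge joining $(0,a)$ to
$(1,a)$.
\end{enumerate}
Let $\ppp_e$ be the class of patterns obtained from the trivial one by
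finitely many such operations. (In \cite{KS1} it is called
$\kkk^{n,e}$.) By induction, every point of a member of $\ppp_e$ is a
cut of some vertex. We let $\kkk_e$ be the class of graphs which are
isomorphic to a subgraph of the graph of some member of $\ppp_e$.

%--------------------Graphs of size aleph_1--------------------%

\section{Graphs of size $\aleph_1$}

If $C\subseteq\omega_1$ is unbounded and $\alpha\in C$, we write
$\alpha'$ for the next element of $C$ and set
$I_\alpha=[\alpha,\alpha')$. The forcing axiom will be used only
through the following principle.

\begin{defn}
\label{d1} By $(\ast)$ we denote the following statement. Let $D$ be a
club, and let a finite set $F(v,x)\subseteq\omega_1$ be given for
every $v\in\Sigma$ and every finite $x\subseteq v$. Then there exists
an unbounded set $C\subseteq D\cup\{0\}$ such that for every
$v\in\Sigma$ there is a finite $x\subseteq C\cap v$ with $0\in x$ and
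\[ F(v,x)\subseteq\bigcup_{\alpha\in x}I_\alpha. \]
\end{defn}

The set $F(v,x)$ may be much larger than $x$, and yet it has to be
covered by $|x|$ intervals. We shall see in Lemma \ref{l4} that $\pfa$
implies $(\ast)$. So Theorem A is a consequence of the next result.

\begin{thm}
\label{t1} Assume $(\ast)$. Then every graph $G$ with
$|G|=\chi(G)=\aleph_1$ contains $\kkk_e$ for some type $e$.
\end{thm}

Until the end of its proof we fix a graph $G$ with vertex set
$\Sigma$. Let $\Omega_n$ be the set of all tuples
$w=(\alpha_1,\dots,\alpha_n,v)$ with $\alpha_1<\dots<\alpha_n<v$ and
$v\in\Sigma$. We call $v$ the vertex of $w$, and
$\alpha_1,\dots,\alpha_n$ its cuts. A \textit{labelling} of a set
$X\subseteq\Omega_n$ assigns to each $w\in X$ a finite set
$F(w)\subseteq\omega_1$ and a number $c(w)\in\omega$. The
\textit{blocks} of $F(w)$ are the sets
\[ F(w)_j=F(w)\cap[\alpha_j,\alpha_{j+1})\qquad (0\leq j\leq n), \]
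where we put $\alpha_0=0$ and $\alpha_{n+1}=\omega_1$.

Let $e$ be a type of length $n$. Two elements $w^0,w^1$ of $X$ form an
$e$-\textit{pair} for the labelling if the following hold.
\begin{enumerate}
\item[(P1)] The vertices of $w^0$ and $w^1$ are adjacent in $G$, and
$c(w^0)=c(w^1)$.
\item[(P2)] $F(w^0)_0=F(w^1)_0$.
\item[(P3)] $F(w^\ee)_i<F(w^\delta)_j$ whenever
$(\ee,i)\prec_e(\delta,j)$.
\end{enumerate}
The set $X$ is $e$-\textit{null} if there are a labelling of $X$ and a
club $D$ such that no $e$-pair has all its cuts in $D$.

The $e$-null sets form a $\sigma$-ideal, possibly improper. Indeed,
subsets of $e$-null sets are $e$-null. Given countably many disjoint
$e$-null sets, we make the ranges of their maps $c$ disjoint, take the
union of the labellings and intersect the clubs. Observe also that,
for every club $D$, the set of all $w\in\Omega_n$ having a cut outside
$D$ is $e$-null.

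For a finite $n$-pattern $H$, let $H^*$ be the linear order obtained
by inserting a new point $a^*$ immediately after each vertex $a$. When
$H$ is divided into blocks, $a^*$ is put in the block containing $a$.
A \textit{copy} of $H$ in $X\subseteq\Omega_n$ is a strictly
increasing map $\varphi:H^*\to\omega_1$ such that
\[ w_\varphi(a):=\big(\varphi(a_1),\dots,\varphi(a_n),
\varphi(a^*)\big)\in X \]
for every vertex $a$, and such that $\varphi(a^*)$ and $\varphi(b^*)$
are adjacent in $G$ whenever $a$ and $b$ are adjacent in $H$. If $H$
has a copy, then its graph is isomorphic to a subgraph of $G$. The
following terminology is modeled on \cite{DK}.

\begin{defn}
\label{d2} Let $e$ be a type of length $n$. A finite $n$-pattern is
$e$-trapped if it has a copy in $\Omega_n\setminus N$ for every
$e$-null set $N$. A set $W\subseteq\Omega_n$ is $e$-deciding if every
finite $n$-pattern either is $e$-trapped or has no copy in $W$.
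\end{defn}

\begin{lem}
\label{l1} For every type $e$ of length $n$ there exists an
$e$-deciding set $W$ such that $\Omega_n\setminus W$ is $e$-null.
\end{lem}
\begin{proof}
Up to isomorphism there are countably many finite $n$-patterns. For
each of them, say $H$, which is not $e$-trapped, choose an $e$-null
set $N_H$ whose complement contains no copy of $H$. Let $W$ be the
complement of the union of the sets $N_H$.
\end{proof}

So a single copy in $W$ is enough to trap a pattern. This is what
allows the amalgamations to be iterated.

\begin{lem}
\label{l2} Let $e$ be a type of length $n$ such that $\Omega_n$ is not
$e$-null. Then every member of $\ppp_e$ is $e$-trapped. In particular,
$G$ contains $\kkk_e$.
\end{lem}
\begin{proof}
Let $W$ be as in Lemma \ref{l1}. It is nonempty, so the trivial
pattern has a copy in $W$ and is $e$-trapped. Now let $H\in\ppp_e$ be
$e$-trapped. It suffices to find copies in $W$ of $H+_pH$ and
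$H*_aH$, for every point $p$ and every vertex $a$ of $H$.

Consider $H+_pH$ first. For every map $s:\{q\in H^*:q<p\}\to\omega_1$
which extends to a copy of $H$ in $W$, choose such an extension
$\varphi_s$. Let $D$ be a club such that if $\delta\in D$ and
$\ran(s)\subseteq\delta$, then $\ran(\varphi_s)\subseteq\delta$. As
$H$ is $e$-trapped, it has a copy $\varphi$ in the set of those
$w\in W$ whose cuts lie in $D$. The point $p$ is a cut of some vertex,
and so $\varphi(p)\in D$. Let $s$ be the restriction of $\varphi$ to
the points below $p$. Then $\varphi_s$ agrees with $\varphi$ below
$p$, and all its values are less than $\varphi(p)$. Using $\varphi_s$
on half $0$ and $\varphi$ on half $1$, we get a copy of $H+_pH$ in
$W$.

For $H*_aH$, set
\[ X=\{w_\varphi(a):\varphi\text{ is a copy of }H\text{ in }W\}. \]
There is no copy of $H$ in $W\setminus X$. Since $H$ is $e$-trapped,
$X$ is not $e$-null. For each $w\in X$ choose a copy $\varphi^w$ of
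$H$ in $W$ with $w_{\varphi^w}(a)=w$, and label $w$ by
$F(w)=\ran(\varphi^w)$ and $c(w)=0$. The blocks of $F(w)$ are the
images under $\varphi^w$ of the blocks of $H^*$ determined by $a$.
There exists an $e$-pair $w^0,w^1$ for this labelling. By (P2), the
increasing maps $\varphi^{w^0}$ and $\varphi^{w^1}$ agree on block
$0$. So we may define a map on $(H*_aH)^*$ by using $\varphi^{w^\ee}$
on half $\ee$. By (P3) this map is strictly increasing, and by (P1) it
respects the new edge. Hence it is a copy of $H*_aH$ in $W$.
\end{proof}

The principle $(\ast)$ enters in the next lemma, where the labellings
belonging to all the types are merged into one countable coloring.

\begin{lem}
\label{l3} Assume $(\ast)$. If $\Omega_n$ is $e$-null for every $n$
and every type $e$ of length $n$, then $\chi(G)\leq\aleph_0$.
\end{lem}
\begin{proof}
For every type $e$ fix a labelling $(F_e,c_e)$ and a club $D_e$
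witnessing the hypothesis, and let $D=\bigcap_eD_e$. Let $v\in\Sigma$
and let $x\subseteq v$ be finite. If $e$ is a type of length $n<|x|$,
let $w_e(v,x)$ be the element of $\Omega_n$ whose vertex is $v$ and
whose cuts are the last $n$ elements of $x$. There are finitely many
such types, and so the set
\[ F(v,x)=x\cup\{v\}\cup\bigcup_e F_e\big(w_e(v,x)\big) \]
is finite. Apply $(\ast)$ to $D$ and $F$. We obtain a set $C$ and, for
every $v\in\Sigma$, a finite set $x_v\subseteq C\cap v$ with
$0\in x_v$ and
\begin{equation}
\label{e1} A_v:=F(v,x_v)\subseteq\bigcup_{\alpha\in x_v}I_\alpha.
\end{equation}

Fix pairwise distinct sequences $z_\alpha\in 2^\omega$
($\alpha\in C$). For every $\alpha\in C$ fix also an injection
$h_\alpha$ from the set of finite subsets of $\alpha'$ into $\omega$.
If $x_v=\{\alpha_0<\dots<\alpha_m\}$, then the color of $v$ consists
of the following data.
\begin{enumerate}
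\item[(i)] The isomorphism type of the finite linear order $A_v$ with
the distinguished subsets $x_v$, $\{v\}$ and $F_e(w_e(v,x_v))$, where
$e$ ranges over the types of length at most $m$.
\item[(ii)] The numbers $c_e(w_e(v,x_v))$, indexed by the same types.
\item[(iii)] The sequence
$\big(h_{\alpha_i}(A_v\cap\alpha_i')\big)_{i\leq m}$.
\item[(iv)] The sequence $(z_{\alpha_i}|l)_{i\leq m}$, where $l$ is
the least integer for which its terms are pairwise distinct.
\end{enumerate}
There are countably many colors. Suppose, toward a contradiction, that
two adjacent vertices $u$ and $v$ have the same color. Write
$x_u=\{\alpha_0<\dots<\alpha_m\}$ and $x_v=\{\beta_0<\dots<\beta_m\}$,
and let $\pi:A_u\to A_v$ be the increasing bijection. By (i), it
preserves the distinguished subsets. By (iv), $\alpha_i=\beta_j$ is
possible only if $i=j$.

We have $\alpha_0=\beta_0=0$. Let $r$ be the largest index with
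$\alpha_r=\beta_r$. By (iii),
$A_u\cap\alpha_r'=A_v\cap\alpha_r'$, and therefore
\begin{equation}
\label{e2} \pi\text{ is the identity on }A_u\cap\alpha_r'.
\end{equation}
If $r=m$, then (\ref{e1}) and (\ref{e2}) give $u=\pi(u)=v$, which is
impossible. Thus $n=m-r\geq 1$, and
$\alpha_{r+1},\dots,\alpha_m,\beta_{r+1},\dots,\beta_m$ are $2n$
distinct elements of $C\cap D$. Let $e$ be the type of length $n$ for
which the map $(0,j)\mapsto\alpha_{r+j}$, $(1,j)\mapsto\beta_{r+j}$ is
increasing. Set
\[ w^0=w_e(u,x_u)=(\alpha_{r+1},\dots,\alpha_m,u),\qquad
w^1=w_e(v,x_v)=(\beta_{r+1},\dots,\beta_m,v). \]

We claim that $w^0,w^1$ form an $e$-pair for $(F_e,c_e)$. Property
(P1) follows from (ii). The map $\pi$ sends $F_e(w^0)_0$ onto
$F_e(w^1)_0$. By (\ref{e1}), the first of these sets is included in
$A_u\cap\alpha_r'$, so (P2) follows from (\ref{e2}). Finally, for
$1\leq j\leq n$, (\ref{e1}) gives
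\[ F_e(w^0)_j\subseteq I_{\alpha_{r+j}}\quad\text{and}\quad
F_e(w^1)_j\subseteq I_{\beta_{r+j}}. \]
These $2n$ intervals are pairwise disjoint and are ordered as their
left endpoints are. This gives (P3) and proves the claim. All cuts of
$w^0$ and $w^1$ lie in $D_e$, contrary to the choice of $(F_e,c_e)$
and $D_e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
We may assume that the vertex set of $G$ is $\Sigma$. By Lemma
\ref{l3}, there is a type $e$, of some length $n$, such that
$\Omega_n$ is not $e$-null. By Lemma \ref{l2}, $G$ contains $\kkk_e$.
\end{proof}

It remains to derive $(\ast)$. We use a standard variant of
J. E. Baumgartner's poset for adding a club with finite conditions
(see \cite{Ba} and \cite{AS}).

\begin{lem}
\label{l4} Assume $\pfa$. Then $(\ast)$ holds, and it continues to
hold after forcing with any ccc poset of size at most $\aleph_1$.
\end{lem}
\begin{proof}
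Let $\mathbb{Q}$ be such a poset, possibly trivial, and let $\dot D$
and $\dot F$ be $\mathbb{Q}$-names for objects as in Definition
\ref{d1}. Since $\mathbb{Q}$ is ccc, there is a club $D$ of limit
ordinals in the ground model such that $\mathbb{Q}$ forces the
following: $D\subseteq\dot D$, and $\dot F(v,x)\subseteq\delta$
whenever $v<\delta\in D$.

Let $\mathbb{B}$ consist of all finite sets $p$ of pairwise disjoint
intervals $[\alpha,\beta]$, with $\alpha\leq\beta<\omega_1$ and
$\alpha\in D\cup\{0\}$, one of which begins at $0$. Put $q\leq p$ if
every interval of $p$ is an initial segment of an interval of $q$.
Clearly $|\mathbb{B}|=\aleph_1$.

To see that $\mathbb{B}$ is proper, let $N$ be a countable elementary
submodel of a large $H(\theta)$ with $D\in N$, let
$p\in\mathbb{B}\cap N$ and set $\delta=N\cap\omega_1\in D$. Suppose
that $q\leq p\cup\{[\delta,\delta]\}$. The intervals of $q$ which
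begin below $\delta$ also end below $\delta$, so they form a condition
$q_0\in N$. If $E\in N$ is dense, pick $r\in E\cap N$ with
$r\leq q_0$. Then $r\cup(q\setminus q_0)$ extends both $r$ and $q$.
Hence $p\cup\{[\delta,\delta]\}$ is $(N,\mathbb{B})$-generic.

For $v\in\Sigma$ and $s\in\mathbb{Q}$, let $E_{v,s}$ be the set of all
$p\in\mathbb{B}$ with the following property. If $x$ is the set of
left endpoints of $p$ below $v$, then some extension of $s$ forces
that $\dot F(v,x)$ is covered by the intervals of $p$ which begin at
points of $x$.

We check that $E_{v,s}$ is dense. Given $p$, define $x$ as above and
choose an extension of $s$ which forces $\dot F(v,x)=A$ for some
finite set $A$. As $v$ is a successor ordinal, every left endpoint of
$p$ outside $x$ is an element of $D$ above $v$, and so it lies above
$A$. Hence, if $\xi\in A$ and $\alpha$ is the largest element of $x$
with $\alpha\leq\xi$, then $p$ has no left endpoint in $(\alpha,\xi]$.
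So the interval beginning at $\alpha$ can be lengthened, if necessary,
to include $\xi$. Doing this for every $\xi\in A$ leaves $x$ unchanged
and yields an extension of $p$ in $E_{v,s}$.

For every $\gamma<\omega_1$, the conditions having a left endpoint
above $\gamma$ are dense as well. By $\pfa$ there is a filter meeting
all these $\aleph_1$ dense sets. Let $C$ be the set of left endpoints
occurring in its members. Then $C$ is an unbounded subset of
$D\cup\{0\}$. Any two members of the filter are compatible, so an
interval $[\alpha,\beta]$ occurring in one of them contains no point
of $C$ other than $\alpha$. That is, $[\alpha,\beta]\subseteq I_\alpha$.
Therefore, for every $v\in\Sigma$, densely many conditions of
$\mathbb{Q}$ force that some $x$ is as required in Definition
\ref{d1}. So $C$ is forced to witness $(\ast)$ for $\dot D$ and
$\dot F$.
\end{proof}

This completes the proof of Theorem A.
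\medskip

\noindent \textbf{Consequences.} The second assertion of Lemma
\ref{l4} gives a model in which Theorem \ref{t1} has a converse. For
successors of uncountable regular cardinals such models were found in
\cite{KS1}.

\begin{cor}
\label{c1} It is consistent with ZFC that, for every class $\kkk$ of
finite graphs closed under isomorphism, the following are equivalent.
\begin{enumerate}
\item[(1)] There is a graph $G$ with $|G|=\chi(G)=\aleph_1$ all of
whose finite subgraphs belong to $\kkk$.
\item[(2)] $\kkk_e\subseteq\kkk$ for some type $e$.
\end{enumerate}
\end{cor}
\begin{proof}
Theorem 2 of \cite{KS1}, for $\lambda=\omega$, provides in ZFC a ccc
poset $\mathbb{Q}_e$ which adds a graph of size and chromatic number
$\aleph_1$ with all its finite subgraphs in $\kkk_e$. The conditions
are finite structures on subsets of $\omega_1$, and the poset is the
same in every extension preserving $\omega_1$. So it remains ccc in
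every such extension. It follows that the finite support product
$\mathbb{Q}$ of the posets $\mathbb{Q}_e$ is ccc. It has size
$\aleph_1$.

Force with $\mathbb{Q}$ over a model of $\pfa$. By Lemma \ref{l4} and
Theorem \ref{t1}, (1) implies (2) in the extension. For every $e$, the
extension is obtained by forcing with $\mathbb{Q}_e$ over an
intermediate model. So (2) implies (1).
\end{proof}

%----------------Graphs of large chromatic number----------------%

\section{Graphs of large chromatic number}

We turn to Theorem B, working in ZFC. Fix a type $e$ of length $n$ and
an infinite cardinal $\kappa$. A pattern is \textit{small} if it has
at most $\kappa$ points. The desired graph will be the graph of the
following pattern.

\begin{lem}
\label{l5} There exists an $n$-pattern $M$ with at least one vertex
and at most $2^\kappa$ points which has the following properties.
\begin{enumerate}
\item[(1)] Every finite subgraph of the graph of $M$ belongs to
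$\kkk_e$.
\item[(2)] If $P$ is a small subpattern of $M$ and $a$ is a vertex of
$P$, then $P*_aP$ embeds into $M$ by a map which sends half $0$
identically onto $P$.
\item[(3)] Let $\lambda<\kappa^+$ be a limit ordinal, let $P^\xi$
$(\xi<\lambda)$ be small subpatterns of $M$, and let
$f_{\xi\eta}:P^\xi\to P^\eta$ $(\xi<\eta<\lambda)$ be a commuting
system of embeddings. Then the system can be extended by a small
subpattern $P^\lambda$ of $M$ and embeddings $f_{\xi\lambda}$, in such
a way that $f_{\xi\lambda}(p)=p$ whenever $f_{\xi\eta}(p)=p$ for all
$\eta\in(\xi,\lambda)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $H^0$ be the trivial pattern and let $H^{t+1}=H^t*_{a^t}H^t$, where
$H^t$ is identified with half $0$. Choose the vertices $a^t$ so that
every vertex of $M_0=\bigcup_{t\in\omega}H^t$ is used infinitely
often. Then $M_0$ satisfies (1). It also satisfies (2) for finite $P$.
Indeed, there is $t$ with $P\subseteq H^t$ and $a^t=a$, and then
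$P*_aP$ is a subpattern of $H^{t+1}$.

Regard patterns as structures in a finite relational language, and let
$M$ be a $\kappa^+$-saturated elementary extension of $M_0$ of size at
most $2^\kappa$ (see \cite{CK}, \S5.1). By elementarity, $M$ is an
$n$-pattern which satisfies (1), and which satisfies (2) for finite
$P$. Saturation gives the following extension property. Let $H$ be a
small pattern and let $g$ be a partial map from $H$ to $M$. If every
finite subpattern of $H$ has an embedding into $M$ agreeing with $g$
where both are defined, then $g$ extends to an embedding of $H$.

Every finite subpattern of $P*_aP$ is contained in $P'*_aP'$ for some
finite subpattern $P'$ of $P$ containing $a$. So (2) follows from the
extension property. For (3), let $H$ be the direct limit of the
system. It is a small pattern. If the representatives of a point of
$H$ in the patterns $P^\eta$ are eventually equal to one point of $M$,
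let $g$ send it to that point. A finite subpattern of $H$ is
represented in $P^\eta$ for all large $\eta$, and for large $\eta$
this representation agrees with $g$. Hence $g$ extends to an embedding
of $H$ into $M$, and we let $P^\lambda$ be its image.
\end{proof}

\begin{thm}
\label{t2} If $M$ is as in Lemma \ref{l5}, then the graph of $M$ has
chromatic number greater than $\kappa$.
\end{thm}

The proof uses a finite game of Banach--Mazur type. A
\textit{position} is a small subpattern of $M$. A \textit{move} from a
position $P$ consists of a position $P'$ and an embedding
$f:P\to P'$. For $S\subseteq P$, the move is an $S$-\textit{move} if
$f(p)=p$ for every $p\in P$ such that $p\leq s$ for some $s\in S$.

In a sequence of moves, points and sets of points are carried along by
the embeddings, and \textit{we keep the same name for their successive
images}. This does not affect order, cuts or adjacency. At limit
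stages we continue the sequence by Lemma \ref{l5}(3). Two facts are
immediate from the definitions.
\begin{enumerate}
\item[(M1)] If every point of $S$ is at or below a point of $T$, then
every $T$-move is an $S$-move.
\item[(M2)] The composition of a sequence of $S$-moves of length less
than $\kappa^+$ is an $S$-move. (The empty composition is the
identity.)
\end{enumerate}

Fix a map $c$ from the vertices of $M$ to $\kappa$.

\begin{defn}
\label{d3} For $i<\kappa$, the game $\Gamma_i$ is played as follows.
Player II opens by choosing a position $P$ and a vertex $a$ of $P$.
Then $n$ rounds are played. In round $j$, player I makes a $P_j$-move
and player II answers with a $Q_j$-move. Here $Q$ is the position
reached by the first move of I, and
\[ P_j=\{p\in P:p<a_j\},\qquad Q_j=\{q\in Q:q<a_j\}. \]
Player II wins if the final image of $a$ has color $i$. Otherwise I
wins.
\end{defn}

The game has finite length, so one of the players has a winning
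strategy.

\begin{lem}
\label{l6} There is $i<\kappa$ such that player II has a winning
strategy in $\Gamma_i$.
\end{lem}
\begin{proof}
Otherwise, I has a winning strategy $\sigma_i$ in $\Gamma_i$ for every
$i<\kappa$. We shall play against all these strategies at once. Start
from any position with a vertex $a$, and make a sequence of moves
indexed by the pairs $(j,i)$, with $1\leq j\leq n$ and $i<\kappa$, in
lexicographic order. The sequence ends with a limit position.

At step $(1,i)$, let $P^i$ be the current position. We regard
$(P^i,a)$ as the opening of II in $\Gamma_i$, and we make the
$P^i_1$-move prescribed by $\sigma_i$. Call the resulting position
$Q^i$. At step $(j+1,i)$, we regard the composition of all moves made
after step $(j,i)$ as the answer of II in round $j$ of $\Gamma_i$, and
we make the $P^i_{j+1}$-move prescribed by $\sigma_i$. The last answer
of II in $\Gamma_i$ is the composition of all moves made after step
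$(n,i)$.

We must check that the answer of II in round $j$ is a $Q^i_j$-move. It
is composed of the moves at the steps $(j,k)$ with $k>i$ and, if
$j<n$, at the steps $(j+1,k)$ with $k<i$. A move of the first kind is
a $P^k_j$-move, and $Q^i_j\subseteq P^k_j$ because $Q^i$ has been
carried into $P^k$. A move of the second kind is a $P^k_{j+1}$-move,
and $P^k_{j+1}$ contains the point $a_j$, which is above $Q^i_j$. By
(M1) and (M2), the answer is legal.

So for every $i<\kappa$ we have a play of $\Gamma_i$ in which I
follows $\sigma_i$. All these plays end with the same image of $a$.
Its color differs from every $i<\kappa$, which is absurd.
\end{proof}

\begin{lem}
\label{l7} If player II has a winning strategy in $\Gamma_i$, then $M$
has two adjacent vertices of color $i$.
\end{lem}
\begin{proof}
Let $(P,a)$ be the opening prescribed by the strategy, and let
$B_0,\dots,B_n$ be the blocks of $P$ determined by $a$. Thus
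$P_j=B_0\cup\dots\cup B_{j-1}$. By Lemma \ref{l5}(2) there are a
position $R$ and embeddings $f_0,f_1:P\to R$, both the identity on
$B_0$, such that $a^0=f_0(a)$ and $a^1=f_1(a)$ are adjacent and
\begin{equation}
\label{e3} f_\ee[B_j]<f_\delta[B_l]\quad\text{whenever }
(\ee,j)\prec_e(\delta,l).
\end{equation}

We run two plays of $\Gamma_i$, numbered $0$ and $1$, in both of which
II follows the strategy. Starting from $R$, we make $2n$ moves,
indexed by the pairs $(\ee,j)$ in the order $\prec_e$. At step
$(\ee,j)$ we first specify the move of I in round $j$ of play $\ee$.
If $j=1$, it is $f_\ee$ followed by all the moves made so far. If
$j>1$, it is the composition of the moves made after step
$(\ee,j-1)$. In both cases it leads to the current position. The move
made at step $(\ee,j)$ is then the answer of II in play $\ee$.

In play $\ee$ the distinguished vertex becomes $a^\ee$, and the
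position reached by the first move of I contains $R$. Hence
\begin{equation}
\label{e4} \text{the move at step }(\ee,j)\text{ is an }
\{r\in R:r<a^\ee_j\}\text{-move}.
\end{equation}
We check, by induction along the steps, that the moves of I are legal.
Apart from $f_\ee$, which is a $P_1$-move, the move of I in round $j$
of play $\ee$ is composed of moves made at steps of the form
$(1-\ee,l)$. For each of these steps, $f_\ee[P_j]$ lies below
$a^{1-\ee}_l$. This is clear if $j=1$. If $j>1$, it follows from
(\ref{e3}), because $(\ee,j-1)\prec_e(1-\ee,l)$. So (\ref{e4}), (M1)
and (M2) show that the move of I is a $P_j$-move in play $\ee$.

Since II wins both plays, the image of $a^\ee$ just after step
$(\ee,n)$ has color $i$. Every later step has the form $(1-\ee,l)$,
and then $a^\ee<a^{1-\ee}_l$ by (\ref{e3}). By (\ref{e4}), such a step
fixes $a^\ee$. So the final images of $a^0$ and $a^1$ both have color
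$i$, and they are adjacent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By Lemmas \ref{l6} and \ref{l7}, every coloring of the vertices of $M$
with $\kappa$ colors has a monochromatic edge.
\end{proof}

Theorem B follows from Lemma \ref{l5} and Theorem \ref{t2}.
\medskip

\noindent \textbf{Consequences.} We can now return to the two problems
of the introduction.

\begin{cor}
\label{c2} There is a computable function $g$ with the following
property. If $(\ast)$ holds, in particular under $\pfa$, then every
graph $G$ with $|G|=\chi(G)=\aleph_1$ satisfies $f_G(k)<g(k)$ for all
large $k$.

Consequently, it is independent of ZFC whether for every
$f:\omega\to\omega$ there is a graph $G$ with $|G|=\chi(G)=\aleph_1$
and $f_G(k)\geq f(k)$ for all large $k$.
\end{cor}
\begin{proof}
By Theorem B and the de Bruijn--Erd\H{o}s theorem, the graphs of the
members of $\ppp_e$ have unbounded chromatic numbers. Enumerate
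$\ppp_e$ effectively and uniformly in $e$. Let $g_e(k)$ be the number
of vertices of the first member whose graph has chromatic number at
least $k$, and set
\[ g(k)=1+\max\{g_e(k):e\text{ has length at most }k+1\}. \]
This function is computable. By Theorem \ref{t1}, $G$ contains
$\kkk_e$ for some type $e$, say of length $n$. Then
$f_G(k)\leq g_e(k)<g(k)$ for all $k\geq n$. So the statement in the
second part fails under $\pfa$. It holds under $\diamondsuit$, by
Theorem B of \cite{LH}.
\end{proof}

\begin{cor}
\label{c3} Taylor's conjecture holds for a graph $G$ in each of the
following cases.
\begin{enumerate}
\item[(1)] $|G|=\chi(G)=\aleph_1$ and $(\ast)$ holds.
\item[(2)] $|G|=\chi(G)=\lambda^+$ for an infinite cardinal $\lambda$
with $\lambda^{\aleph_0}=\lambda$.
\end{enumerate}
Consequently, Taylor's conjecture for graphs of size $\aleph_1$ is
independent of ZFC.
\end{cor}
\begin{proof}
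The graph $G$ contains some $\kkk_e$, by Theorem \ref{t1} in case (1)
and by Theorem 1 of \cite{KS1} in case (2). Now apply Theorem B. Thus
the conjecture holds for graphs of size $\aleph_1$ under $\pfa$. On
the other hand, by Theorem 3 of \cite{KS2} it is consistent that there
is $G$ with $|G|=\chi(G)=\aleph_1$ such that every graph whose finite
subgraphs occur in $G$ has chromatic number at most $\aleph_2$.
\end{proof}

\begin{rem}
In Theorem A and Corollary \ref{c2} the size of $G$ cannot be raised
to $\aleph_2$. Indeed, $\pfa$ is consistent with
$2^{\aleph_1}=\aleph_2$ (see \cite{AG}), and then the
$\aleph_1$-chromatic graphs constructed in ZFC in \cite{LH} have size
$\aleph_2$.
\end{rem}

\begin{rem}
It is shown in \cite{LU} that adding a Cohen real to a model of
disjoint type guessing produces graphs of size and chromatic number
$\aleph_1$ for which $f_G$ grows arbitrarily fast. By Lemma \ref{l4}
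and Corollary \ref{c2}, some hypothesis on the ground model is
necessary for this.
\end{rem}

\begin{rem}
By \cite{ALR}, the function $g$ of Corollary \ref{c2} eventually
exceeds every tower of exponentials of fixed height. We have not
determined its rate of growth. In particular, we leave open whether it
is consistent that, for every $G$ with $|G|=\chi(G)=\aleph_1$, the
function $f_G$ is bounded by some tower of fixed height.
\end{rem}

%----------------Connections with model theory----------------%

\section{Connections with model theory}

Taylor's conjecture is also studied in terms of elementary extensions.
Y. Halevi, I. Kaplan and S. Shelah \cite{HKS} proved that a stable
graph of chromatic number greater than $\beth_2$ has elementary
extensions of arbitrarily large chromatic number. For the graphs
considered above, no assumption on the theory is needed.

\begin{prop}
\label{p1} Let $G$ be as in case \textup{(1)} or case \textup{(2)} of
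Corollary \ref{c3}. Then for every infinite cardinal $\kappa$ there is
an elementary extension $G'$ of $G$ with $\chi(G')>\kappa$. In
particular, $G$ and $G'$ have the same finite induced subgraphs.
\end{prop}
\begin{proof}
By Corollary \ref{c3} there is a graph $Y$ with $\chi(Y)>\kappa$ whose
finite subgraphs occur in $G$. Take the elementary diagram of $G$ and
a new constant for each vertex of $Y$. Add sentences saying that the
new constants are distinct, and that those corresponding to adjacent
vertices of $Y$ are adjacent. Every finite part of this theory can be
satisfied in $G$. By compactness the theory has a model $G'$, which is
an elementary extension of $G$ with a subgraph isomorphic to $Y$.
\end{proof}

%--------------------------Bibliography-----------------------%

\end{document}
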